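# On Solving Reachability in Grid Digraphs Using a Visibility Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** A grid digraph has the points of a square grid as its vertices, and each of its edges joins two neighboring points. The reachability problem asks whether one given vertex can be reached from another.

Jain and Tewari (FSTTCS'19, *Theory of Computing* 2023) solved this problem for $n$-vertex grid digraphs in polynomial time and $O(n^{1/2\cdot 1/2+\epsilon})=O(n^{1/4+\epsilon})$ space. Their proof constructs a pseudoseparator in a nonplanar auxiliary digraph and verifies it by a long case analysis.

We give a short proof of their theorem. We assign one number to each boundary vertex of a subgrid and take the horizontal visibility graph of these numbers. The resulting graph is planar, and its separators bound the size of induced matchings across cuts of the auxiliary digraph. A search that discards redundant vertices then runs within the required space.

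## 1 Introduction

Given a digraph and two vertices $s$ and $t$, the reachability problem is to determine whether some directed path leads from $s$ to $t$. The problem is complete for nondeterministic logarithmic space, which makes it a central test case for space-bounded computation.

Breadth-first search solves it in linear time but stores a linear amount of information. Savitch's algorithm [16] needs only $O(\log^2 n)$ space but takes quasipolynomial time. Wigderson [17] asked whether polynomial time and $O(n^{1-\epsilon})$ space can be achieved together. For general digraphs, Barnes et al. [5] achieved polynomial time with $n/2^{\Theta(\sqrt{\log n})}$ space.

More is known for restricted classes. Undirected reachability is in logarithmic space by Reingold's theorem [15]. Imai et al. [9] gave a space-efficient planar separator algorithm and used it to solve planar reachability in polynomial time and $O(n^{1/2+\epsilon})$ space. Asano et al. [2] lowered this bound to $\tilde O(n^{1/2})$.

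For grid digraphs, Asano and Doerr [1] obtained polynomial time with $O(n^{1/2+\epsilon})$ space. Ashida and Nakagawa [4] reduced the space to $\tilde O(n^{1/3})$, and Jain and Tewari [12] reduced it to $O(n^{1/4+\epsilon})$. Bhore and Jain [7] carried the last method over to penny graphs. In this paper we give a simpler proof of the theorem of Jain and Tewari.

**Theorem 1.1 (Main Theorem).** *For every $\epsilon>0$, reachability in $n$-vertex grid digraphs can be decided by a deterministic algorithm that runs in polynomial time and uses $O(n^{1/4+\epsilon})$ space.*

The proof in [12] cuts the grid into blocks and records reachability between their boundary vertices in an auxiliary digraph. To divide this nonplanar digraph, it selects a maximal set of noncrossing edges, triangulates the result, and finds separating cycles. It then protects the triangulation edges on these cycles by shield edges. A nested case analysis shows that the outcome is a *pseudoseparator*. The search keeps track of a closest crossing edge for each edge of the pseudoseparator.

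We keep the auxiliary digraph and replace the rest. The *height* of a boundary vertex is the length of the longest stretch of boundary spanned by a path that starts or ends there. Two boundary vertices of a block are joined if every vertex between them is lower than both. This defines a planar graph, which we call the *skeleton*. Our key lemma (Lemma 4.3) says that if $\sigma$ vertices cover the skeleton edges across a cut, then every induced matching of the auxiliary digraph across that cut has at most $8\sigma$ edges. A search therefore needs to remember only $8\sigma$ vertices on one side of the cut. No triangulation, separating cycles or shield edges are needed, and the search uses no geometry.

The height function and the key lemma are the new ingredients. The others have the following origins.

- Recursion on blocks goes back to [1], and the auxiliary digraph and its crossing property appear in [4, 12]. The plan of separating a planar graph on the vertices of the auxiliary digraph is due to Jain and Tewari [12].
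- Horizontal visibility graphs were introduced for time series by Luque et al. [14]. Their outerplanarity is shown by Gutin, Mansour and Severini [8].
- Belmonte and Vatshelle [6] observed that a cut without large induced matchings has small representative sets. Jaffke, Kwon and Telle [10] study the corresponding width of digraphs.
- Our vertex ordering is nested dissection [13], with components represented implicitly as in [11].

We use two results without proof: Reingold's theorem and the planar separator algorithm of Imai et al. Both are also used in [12]. We use no lemma proved in [12].

Section 2 fixes notation and states these two results. Section 3 describes the auxiliary digraph. Section 4 defines the skeleton and uses it to order the vertices of the auxiliary digraph. Section 5 solves reachability given such an ordering, and Section 6 proves Theorem 1.1.

## 2 Preliminaries

For integers $a,b$ we write $[a,b]=\{a,a+1,\dots,b\}$. For $a,b\ge1$, an $a\times b$ *grid digraph* has vertex set $[0,a]\times[0,b]$, or a translate of it, and each of its edges joins two points at distance one. The input is an $m\times m$ grid digraph, so $n=(m+1)^2$. Rectangular grids arise in the recursion. Paths in digraphs are directed and may consist of a single vertex.

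The input is read-only, and space is the number of bits of working memory. Unless stated otherwise, "polynomial" and "logarithmic" refer to $n$, and $\tilde O$ hides powers of $\log n$. Constants may depend on $\epsilon$.

We compose algorithms in the usual way. An intermediate result is not stored, and is recomputed whenever one of its bits is needed. This adds the space bounds, up to a logarithmic term, and multiplies the time bounds.

**Theorem 2.1 (Reingold [15]).** *Whether two vertices of an undirected graph lie in the same component can be decided in logarithmic space, and hence in polynomial time.*

**Theorem 2.2 (Imai et al. [9]; details in [3, Theorem 1.1]).** *There are a constant $\rho<1$ and an algorithm with the following property. Given an undirected planar graph with $r$ vertices, it outputs a set of $O(\sqrt r)$ vertices whose removal leaves components of at most $\rho r$ vertices each. It runs in time polynomial in $r$ and uses $\tilde O(\sqrt r)$ space.*

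We measure cuts of undirected graphs and of digraphs in different ways.

**Definition 2.3.** In an undirected graph, a vertex set $S$ *guards* a vertex set $X$ if every edge with exactly one end in $X$ has an end in $S$.

In that case every path from a vertex in $X$ to a vertex outside $X$ contains a vertex of $S$.

**Definition 2.4.** In a digraph, an *induced matching from* a vertex set $X$ is a collection of edges $(u_1,v_1),\dots,(u_r,v_r)$ such that every $u_i$ is in $X$, no $v_i$ is in $X$, and $(u_i,v_j)$ is not an edge whenever $i\ne j$. An ordering of the vertices has *width at most $w$* if, for every set $X$ of consecutive vertices, every induced matching from $X$ has at most $w$ edges.

## 3 Auxiliary digraph

Fix integers $q\ge2$ and $j\ge1$. Let $G$ be a grid digraph whose side lengths are at most $\min(q^j,m)$, and let $s,t$ be vertices of $G$.

We choose the following *cut lines*:

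- the four sides of $G$;
- every $q^{j-1}$-th vertical line and every $q^{j-1}$-th horizontal line, counted from the lower left corner;
- the vertical lines through $s$ and $t$.

There are at most $2q+4$ cut lines. They divide $G$ into closed rectangles with side lengths at most $q^{j-1}$. The sub-digraph induced by such a rectangle is a *block*, and the vertices on the boundary of the rectangle form its *rim*. The vertices on cut lines are the *terminals*. Their number $N$ satisfies

$$N\le(2q+4)(m+1). \tag{1}$$

Both $s$ and $t$ are terminals. Each terminal lies in at most four blocks, and it is on the rim of each of them.

**Definition 3.1.** The *auxiliary digraph* $H$ has the terminals as its vertices. For distinct terminals $u$ and $v$, it has the edge $(u,v)$ if some block contains a path from $u$ to $v$.

We never store $H$. We access it through *block queries*, each of which asks whether a given block contains a path from one given rim vertex to another. Until Section 6 we assume an oracle that answers these queries.

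### 3.1 Properties of the auxiliary digraph

**Lemma 3.2.** *There is a path from $s$ to $t$ in $G$ if and only if there is one in $H$.*

*Proof.* Each edge of $H$ can be expanded into a path of $G$. Conversely, break a path of $G$ from $s$ to $t$ at its terminals. Every edge of $G$ lies in a block, and a vertex that is not a terminal lies in only one block. So each piece stays within one block and gives an edge of $H$. ∎

Number the rim of each block $1,2,3,\dots$ counterclockwise from its lower left corner. When a single block is under discussion, we identify rim vertices with their numbers. A path *joins* two vertices if it leads from either one to the other.

**Lemma 3.3.** *In a block, let $P$ be a path joining rim vertices $a<b$, and let $Q$ be a path joining rim vertices $z$ and $z'$. If $z\in[a,b]$ and $z'\notin[a+1,b-1]$, then $P$ and $Q$ have a common vertex.*

*Proof.* This is clear if $z$ or $z'$ belongs to $\{a,b\}$. Otherwise the ends of $P$ and $Q$ alternate around the boundary of a closed rectangle that contains both paths. The paths therefore intersect as plane curves, and two grid paths that intersect share a vertex. ∎

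## 4 The skeleton of a grid digraph

We now define an undirected planar graph on the terminals. It need not preserve reachability. Its only purpose is to find cuts of $H$ that have no large induced matching.

**Definition 4.1.** Let $B$ be a block. The *height* of a rim vertex $z$ in $B$ is

$$h_B(z)=\max\{\,|z-z'| : z'\text{ is a rim vertex joined to }z\text{ by a path in }B\,\}.$$

Here $z'=z$ is allowed. The graph $F_B$ has the rim of $B$ as its vertex set, and $x<y$ are adjacent in it if

$$h_B(z)<\min\{h_B(x),h_B(y)\}\quad\text{for all }z\text{ with }x<z<y.$$

The *skeleton* $F$ is the union of the graphs $F_B$ over all blocks $B$.

In other words, $F_B$ is the horizontal visibility graph of the sequence of heights. In particular, $x$ and $x+1$ are always adjacent. Heights, and hence adjacency in $F$, can be computed in logarithmic space using block queries.

**Lemma 4.2.** *The skeleton is planar.*

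*Proof.* If $F_B$ had edges $xy$ and $x'y'$ with $x<x'<y<y'$, then the first would give $h_B(x')<h_B(y)$ and the second would give $h_B(y)<h_B(x')$. So no two edges of $F_B$ have alternating ends, and they can be drawn without crossings in the interior of the rectangle of $B$. These interiors are pairwise disjoint. ∎

The next lemma is the heart of the proof.

**Lemma 4.3.** *If $S$ guards $X$ in $F$, then every induced matching from $X$ in $H$ has at most $8|S|$ edges.*

*Proof.* Let $(u_1,v_1),\dots,(u_r,v_r)$ be such a matching. Assign each edge $(u_i,v_i)$ to a block that contains a path $P_i$ from $u_i$ to $v_i$. Fix a block $B$, and let $S_B$ be the set of vertices of $S$ on its rim. We show that at most $2|S_B|$ edges are assigned to $B$. This suffices, since each terminal lies in at most four blocks.

From now on we consider only edges assigned to $B$. We first observe:

$$\text{no path in }B\text{ meets two of the paths }P_i. \tag{2}$$

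Indeed, suppose that a path meets $P_i$ and, at the same vertex or later, meets $P_{i'}$, where $i'\neq i$. Then $B$ contains a path from $u_i\in X$ to $v_{i'}\notin X$. So $(u_i,v_{i'})$ is an edge of $H$, contrary to the definition of an induced matching.

Associate with each $P_i$ the interval $[a,b]$ of rim vertices, where $a<b$ are the ends of $P_i$. By (2) the paths $P_i$ are pairwise disjoint. By Lemma 3.3, any two of the intervals are therefore disjoint or nested, and they have no common endpoint. Exactly one endpoint of each interval $[a,b]$ lies in $X$, so every path in $F$ from $a$ to $b$ meets $S$. The path $a,a+1,\dots,b$ shows that each interval contains a vertex of $S_B$.

Now let $[a,b]$ and $[a',b']$ be two of the intervals, with $a<a'<b'<b$, and let $P$ and $P'$ be their paths. We claim that $[a,b]\setminus[a',b']$ contains a vertex of $S_B$.

Let $z\in[a',b']$, and let $Q$ be a path in $B$ joining $z$ to a rim vertex $z'$. If $z'\notin[a+1,b-1]$, then Lemma 3.3 shows that $Q$ meets both $P$ and $P'$, contradicting (2). Thus $z$ and $z'$ both lie strictly between $a$ and $b$. It follows that

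$$h_B(z)<b-a\quad\text{for all }z\in[a',b'].$$

On the other hand, $a$ and $b$ have height at least $b-a$, because $P$ joins them. Among the vertices of height at least $b-a$, let $x$ be the last in $[a,a'-1]$ and let $y$ be the first in $[b'+1,b]$. Every vertex strictly between $x$ and $y$ has height less than $b-a$, so $xy$ is an edge of $F_B$. Hence

$$a,\ a+1,\ \dots,\ x,\ y,\ \dots,\ b-1,\ b$$

is a path in $F$ from $a$ to $b$ that avoids $[a',b']$. This path meets $S$, which proves the claim.

The intersections of the intervals with $S_B$ are thus nonempty and pairwise distinct, and any two of them are disjoint or nested. Such a family of subsets of $S_B$ forms a forest under inclusion. This forest has at most $|S_B|$ leaves, and each set with exactly one child contains an element that the child lacks, so the family has at most $2|S_B|$ members. ∎

### 4.1 Constructing an ordering

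It remains to order the terminals so that every set of consecutive terminals has a small guard.

**Lemma 4.4.** *Given a planar graph $F$ with $N$ vertices, we can list its vertices in polynomial time and $\tilde O(\sqrt N)$ space so that every set of consecutive vertices is guarded by a set of size $O(\sqrt N)$.*

*Proof.* Call the following procedure with $U=V(F)$.

> **Algorithm 1:** $\mathsf{List}(U)$
>
> 1. Compute and store a separator $S_U$ of $F[U]$ using Theorem 2.2. If $|U|=1$, take $S_U=U$.
> 2. Output the vertices of $S_U$.
> 3. For each component $K$ of $F[U]-S_U$, in order of least vertex, call $\mathsf{List}(K)$.

Every vertex is output exactly once. A call at depth $i$ has $|U|\le\rho^iN$. So the depth is $O(\log N)$, and there are $O(N\log N)$ calls. At any moment, the union $Z$ of the separators stored by the active calls has size

$$\sum_{i\ge0}O\big(\sqrt{\rho^iN}\big)=O(\sqrt N).$$

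The sets $U$ are not stored. Below the top level, $U$ is a component of the graph obtained from $F$ by deleting the separators of the ancestor calls. We store its least vertex and test membership in $U$ by Theorem 2.1. The components in step 3 are enumerated in the same way. This gives the time and space bounds.

Consider the moment just after some vertex is output. Each component of $F-Z$ is the argument of a call that has either finished or not yet started. It has therefore been listed entirely or not at all. So $Z$ guards the current prefix of the list.

Finally, a set of consecutive vertices is the difference of two prefixes, and the union of their guards is a guard for it. ∎

Lemmas 4.2, 4.3 and 4.4 together give the following.

**Theorem 4.5.** *Using block queries, we can output an ordering of $H$ of width $O(\sqrt N)$ in polynomial time and $\tilde O(\sqrt N)$ space.*

## 5 Algorithm to solve reachability in the auxiliary digraph

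The algorithm in this section works for any digraph that comes with an ordering of small width.

**Theorem 5.1.** *Let $d$ be a constant, and let $q\ge2$ and $w\ge1$ be integers. Let $H$ be a digraph on $[1,N]$, where $N\le q^d$, whose natural ordering has width at most $w$. Given an oracle for the edges of $H$, reachability in $H$ can be decided in polynomial time and $\tilde O(qw)$ space.*

### 5.1 Description of the algorithm AuxReach

For vertex sets $A,X$ and a vertex $y$, write $A\to_X y$ if there is a walk from a vertex of $A$ to $y$ whose internal vertices all lie in $X$. Walks with no edge or one edge have no internal vertices, and so always qualify. The procedure $\mathsf{AuxReach}(X,A,y)$ decides whether $A\to_Xy$, where $X$ is an interval. Reachability from $s$ to $t$ is decided by $\mathsf{AuxReach}([1,N],\{s\},t)$.

The procedure splits $X$ into subintervals $X_i$ and keeps a set $R_i\subseteq X_i$ of reached vertices for each. We write $R$ for the current union of the sets $R_i$. For $Y\subseteq X_i$, let $\Gamma_i(Y)$ be the set of vertices outside $X_i$ that have an in-neighbor in $Y$. A vertex is kept in $R_i$ only as long as it contributes to $\Gamma_i(R_i)$.

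> **Algorithm 2:** $\mathsf{AuxReach}(X,A,y)$
>
> 1. If $|X|=1$, answer by examining all walks with at most two edges.
> 2. Split $X$ into at most $q$ nonempty intervals $X_i$, each of size at most $\lceil|X|/q\rceil$. Set every $R_i$ to $\emptyset$.
> 3. While there are $i$ and $v\in X_i$ such that $\Gamma_i(\{v\})\not\subseteq\Gamma_i(R_i)$ and $\mathsf{AuxReach}(X_i,A\cup R,v)$ is true:
>    - add $v$ to $R_i$;
>    - delete vertices from $R_i$, one at a time, as long as this can be done without changing $\Gamma_i(R_i)$.
> 4. Return true if and only if $\mathsf{AuxReach}(X_i,A\cup R,y)$ is true for some $i$.

Each iteration of step 3 enlarges one of the sets $\Gamma_i(R_i)$ and leaves the others unchanged. So the loop stops after at most $N^2$ iterations.

### 5.2 Proof of correctness of AuxReach

**Lemma 5.2.** *$\mathsf{AuxReach}(X,A,y)$ returns true if and only if $A\to_Xy$.*

*Proof.* We use induction on $|X|$. The case $|X|=1$ is clear, so let $|X|>1$ and assume that the recursive calls answer correctly.

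Suppose that $A\to_Xu$ for every $u\in R$. Since $R\subseteq X$ and $X_i\subseteq X$, concatenating walks shows that $A\cup R\to_{X_i}v$ implies $A\to_Xv$. So the supposition, which holds initially, is preserved by step 3. The same implication shows that an answer of true in step 4 is correct.

Conversely, let $v_0,v_1,\dots,v_\ell=y$ be a walk with $v_0\in A$ and all internal vertices in $X$. If $\ell\le1$, every call in step 4 returns true. Let $\ell\ge2$, and consider the sets $R_i$ after the loop has stopped. We show by induction on $p\in[1,\ell-1]$ that

$$A\cup R\to_{X_i}v_p,\quad\text{where }X_i\text{ is the interval containing }v_p. \tag{3}$$

For $p=1$, the edge $(v_0,v_1)$ is a suitable walk. Suppose that (3) holds for some $p<\ell-1$. If $v_{p+1}\in X_i$, extend the walk by the edge $(v_p,v_{p+1})$. Otherwise $v_{p+1}\in\Gamma_i(\{v_p\})$. Because the loop has stopped, (3) implies $\Gamma_i(\{v_p\})\subseteq\Gamma_i(R_i)$. So a single edge leads from $R$ to $v_{p+1}$, and (3) again holds for $p+1$.

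Take $p=\ell-1$ in (3) and append the edge $(v_{\ell-1},y)$. This gives $A\cup R\to_{X_i}y$ for some $i$, so step 4 returns true. ∎

*Proof of Theorem 5.1.* By Lemma 5.2, only the resource bounds remain.

After the deletions in step 3, each $u\in R_i$ has an out-neighbor $u'\notin X_i$ that is not an out-neighbor of any other vertex of $R_i$. The edges $(u,u')$ form an induced matching from the interval $X_i$. Hence $|R_i|\le w$, and a call never stores more than $qw+1$ vertices in its sets $R_i$.

The sets $\Gamma_i(\cdot)$ are not stored, since membership in them can be tested by scanning. The argument $A$ consists of $s$ and the sets $R$ of the ancestor calls, so it needs no further storage. As $N\le q^d$, the recursion has depth at most $d$. The total space is therefore $\tilde O(qw)$.

Each evaluation of the loop condition makes at most $N$ recursive calls. So each call makes $O(N^3)$ recursive calls and does a polynomial amount of other work. Since $d$ is constant, the total time is polynomial. ∎

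## 6 Solving grid digraphs

We now answer the block queries by recursion and complete the proof.

*Proof of Theorem 1.1.* Let $k=\lceil1/\epsilon\rceil$ and $q=\max\{2,\lceil m^{1/k}\rceil\}$. Then $m\le q^k$ and $q=O(n^{1/(2k)})$. The following procedure takes a rectangular part $G$ of the input, specified by its corners, with side lengths at most $q^j$. We call it on the whole input with $j=k$.

> **Algorithm 3:** $\mathsf{GridReach}(G,s,t,j)$
>
> 1. If $j=0$, then $G$ has four vertices; answer directly.
> 2. Otherwise let $H$ be the auxiliary digraph of Section 3, with its vertices numbered in the order given by Theorem 4.5. Decide whether $s$ reaches $t$ in $H$ using Theorem 5.1.
> 3. Whenever step 2 makes a block query for a block $B$ and rim vertices $u,v$, answer it by calling $\mathsf{GridReach}(B,u,v,j-1)$.

The procedure is correct by Lemma 3.2 and induction on $j$.

The ordering in step 2 is not stored. To convert between a terminal and its number, we run the algorithm of Theorem 4.5 again and count its outputs. An edge of $H$ is then tested with at most four block queries.

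By (1), we have $N=O(qm)$ and $N\le q^3\cdot q^{k+1}$. So Theorem 5.1 applies with $d=k+4$ and $w=O(\sqrt{qm})$. Apart from its block queries, a call of $\mathsf{GridReach}$ thus takes polynomial time and $\tilde O(q\sqrt{qm})$ space.

Let $S_j$ and $T_j$ be the worst-case space and time of a call with parameter $j$. Block queries are answered one at a time and reuse the same space. Hence $S_0=O(\log n)$, $T_0=n^{O(1)}$, and

$$S_j\le S_{j-1}+\tilde O\big(q^{3/2}m^{1/2}\big),\qquad T_j\le n^{O(1)}\,(1+T_{j-1}).$$

Since $k$ is constant, $T_k$ is polynomial in $n$. Since $m<\sqrt n$ and $3/(4k)\le3\epsilon/4$,

$$S_k=\tilde O\big(n^{1/4+3/(4k)}\big)=O\big(n^{1/4+\epsilon}\big).\qquad∎$$

## 7 Conclusion

The auxiliary digraph of a grid can be dense and nonplanar, but its induced matchings are controlled by a planar graph that is defined from one number per rim vertex. Once this is known, the $O(n^{1/4+\epsilon})$ bound follows from ordinary planar separators and a search that forgets redundant vertices.

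The exponent $1/4$ comes from taking separators in a planar graph with about $\sqrt n$ vertices. The term $\epsilon$ comes from keeping the depth of the recursions in Algorithms 2 and 3 constant. Our argument leaves open whether the factor $n^\epsilon$ can be replaced by a polylogarithmic one, and whether the exponent $1/4$ can be lowered.

## References

[1] T. Asano and B. Doerr. Memory-constrained algorithms for shortest path problem. In *Proc. CCCG*, 2011.

[2] T. Asano, D. Kirkpatrick, K. Nakagawa, and O. Watanabe. $\tilde O(\sqrt n)$-space and polynomial-time algorithm for planar directed graph reachability. In *Proc. MFCS*, pages 45–56, 2014.

[3] R. Ashida, T. Imai, K. Nakagawa, A. Pavan, N. V. Vinodchandran, and O. Watanabe. A sublinear-space and polynomial-time separator algorithm for planar graphs. ECCC Report TR19-091, 2019.

[4] R. Ashida and K. Nakagawa. $\tilde O(n^{1/3})$-space algorithm for the grid graph reachability problem. In *Proc. SoCG*, 2018. arXiv:1803.07097.

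[5] G. Barnes, J. F. Buss, W. L. Ruzzo, and B. Schieber. A sublinear space, polynomial time algorithm for directed $s$-$t$ connectivity. *SIAM J. Comput.*, 27(5):1273–1282, 1998.

[6] R. Belmonte and M. Vatshelle. Graph classes with structured neighborhoods and algorithmic applications. *Theoret. Comput. Sci.*, 511:54–65, 2013.

[7] S. Bhore and R. Jain. Space-efficient algorithms for reachability in directed geometric graphs. arXiv:2101.05235, 2021.

[8] G. Gutin, T. Mansour, and S. Severini. A characterization of horizontal visibility graphs and combinatorics on words. *Physica A*, 390:2421–2428, 2011. arXiv:1010.1850.

[9] T. Imai, K. Nakagawa, A. Pavan, N. V. Vinodchandran, and O. Watanabe. An $O(n^{1/2+\epsilon})$-space and polynomial-time algorithm for directed planar reachability. In *Proc. CCC*, pages 277–286, 2013.

[10] L. Jaffke, O. Kwon, and J. A. Telle. Classes of intersection digraphs with good algorithmic properties. arXiv:2105.01413, 2021.

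[11] R. Jain and R. Tewari. Reachability in high treewidth graphs. In *Proc. ISAAC*, 2019. arXiv:1901.11285.

[12] R. Jain and R. Tewari. On solving reachability in grid digraphs using a pseudoseparator. *Theory of Computing*, 19(2):1–23, 2023. Conference version in *Proc. FSTTCS*, 2019. arXiv:1902.00488.

[13] R. J. Lipton, D. J. Rose, and R. E. Tarjan. Generalized nested dissection. *SIAM J. Numer. Anal.*, 16(2):346–358, 1979.

[14] B. Luque, L. Lacasa, F. Ballesteros, and J. Luque. Horizontal visibility graphs: exact results for random time series. *Phys. Rev. E*, 80:046103, 2009.

[15] O. Reingold. Undirected connectivity in log-space. *J. ACM*, 55(4), Article 17, 2008.

[16] W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *J. Comput. System Sci.*, 4(2):177–192, 1970.

[17] A. Wigderson. The complexity of graph connectivity. In *Proc. MFCS*, pages 112–132, 1992.
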